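\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lem}[Prop]{Lemma}
\newtheorem{Dfi}{Definition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{\textbf{A direct proof that stable liquid-vapour interfaces are embedded}}
\author{Claude}
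\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bellettini proved that a liquid in stable equilibrium under surface tension and an analytic potential, modelled as a Caccioppoli set in $\R^3$, meets the vapour along an embedded analytic surface. His proof rests on the Bellettini--Wickramasekera regularity theory for stable varifolds. We give a proof that does not use that theory, nor the theories of Wickramasekera and Schoen--Simon on which it is built. The tools are the monotonicity formula, Allard's theorems and textbook elliptic estimates. We work near a singular point at which the density, restricted to the singular set, is continuous. There one compactness argument produces one of the three configurations that coalescence and break-up exclude.
\end{abstract}

\section{Introduction}

Let an incompressible liquid occupy a set $E\subset\R^3$ of locally finite perimeter (a Caccioppoli set), and let $\Om$ be an open set free of solid supports. In Gauss's model of capillarity the energy of the liquid in $\Om$ is
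$$\En_\Om(E)=\Per_\Om(E)+\int_{E\cap\Om}g ,$$
where $g$ is a potential, such as that of gravity. The regularity of volume-constrained minimisers is classical \cite{GMT}, \cite{Maggi}. For equilibria that are only stable, Bellettini \cite{B} obtained the following result, stated precisely as Theorem \ref{thm:main} below.

\begin{theorem*}
If $g$ is analytic and $E$ is stationary and stable for $\En_\Om$ under volume-preserving deformations, then the interface $\p E\cap\Om$ is an embedded analytic surface.
\end{theorem*}

Two kinds of deformations are admitted: ambient ones, and ``coalescence'' or ``break-up'' of three explicit configurations. These are two sheets tangent along a curve \textbf{(a)}, two sheets tangent at a point \textbf{(a')}, and several sheets with a common edge \textbf{(b)}. Any proof thus has two parts. One must show that a singular interface contains one of these configurations, and then deform each configuration so as to lower the energy.

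Nearly all of the difficulty lies in the first part. In \cite{B} it is quoted from Bellettini and Wickramasekera \cite{BW}, \cite{BW1}. Those papers extend the theory of Wickramasekera \cite{W}, and prove a sheeting theorem, a minimum distance theorem and a higher regularity theorem by a simultaneous induction on the density. They rely in turn on the work of Schoen--Simon \cite{SS}, Simon \cite{S2} and Almgren \cite{Alm}. We know of no other route in the literature. More recent work on stable hypersurfaces, such as \cite{B2} and \cite{MX}, assumes that the singular set is small, and this is not known a priori here.

In this note we prove both parts directly. There is no induction on the density, no $\eps$-regularity theorem other than Allard's, and no multi-valued Lipschitz approximation. Nor do we develop a regularity theory for blow-ups: ours are defined on a whole plane or half-plane, and two elementary Liouville arguments identify them. The results that we quote are listed in Appendix \ref{app:facts}. In the second part we keep the geometric ideas of \cite{B} and shorten the computations. We do not recover the estimates and compactness theorems of \cite{BW}, \cite{BW1}, which the theorem does not need.

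\subsection{Preliminary outline of the argument}

It is enough to find \emph{one} singular point with a good structure, so we are free to choose where to look. By Baire's theorem there is a point $p$ of the singular set $\Sigma$ at which the density, restricted to $\Sigma$, is continuous. The interface is then close to a cone at all singular points near $p$ and at all small scales. Stability forces this cone to be a plane or a union of half-planes.

We measure the failure to be a cone about $y$ at scale $s$ by
$$\beta(y,s)^2=s^{-4}\int_{\p^*E\cap B_s(y)}\big((z-y)\cdot\nu\big)^2\,d\Hc^2(z),$$
where $\nu$ is the unit normal. No comparison cone has to be chosen. If $\beta$ does not decay like a power of $s$, we blow up where it is almost maximal among all nearby centres and all smaller or comparable radii. Heights and tilts then vary at most logarithmically with the scale. This single fact prevents concentration near $\Sigma$ and bounds the growth of the linearised solutions at infinity. These solutions turn out to be homogeneous of degree one, which is a contradiction. Once $\beta$ decays, \textbf{(a)}, \textbf{(a')} or \textbf{(b)} can be read off.

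Several ingredients are adapted from earlier work. Linearisation about a union of half-planes, with non-concentration at the axis and a reflection argument, is due to Simon \cite{S2}. The use of a coarse and then a fine linearisation near a multiple plane is Wickramasekera's \cite{W}. Almgren's frequency \cite{Alm} was applied to coarse blow-ups of stable varifolds by Minter and Wickramasekera \cite{MW}, whose structure theorems for zero mean curvature are the results closest to our Sections \ref{sec:decay} and \ref{sec:find}. They also use an energy non-concentration estimate like \eqref{eq:trunc}, which they attribute to Becker-Kahn and Wickramasekera. Normalising by a supremum over centres and scales is the device of Simon's proof of the Schauder estimates \cite{S3}, and points of continuity of the density are familiar from the proof that Allard's regular set is dense. The contribution of this note is to combine these last two devices with the quantity $\beta$, which makes the other steps short.

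\section{Variational assumptions and main result}

We recall the assumptions of \cite{B}. We identify $E$ with its set of points of Lebesgue density one, so that $\p E=\overline{\p^*E}$. We write $M=\p E\cap\Om$, $\mu$ for the restriction of $\Hc^2$ to $\p^*E\cap\Om$, and $\nu$ for the outer unit normal. Balls in $\R^3$ are denoted by $B_s$ and discs in $\R^2$ by $D_s$.

\subsection{Ambient deformations}

Let $U\subset\subset\Om$ be open. We call the connected components of $\overline E\cap U$ \emph{drops}. An ambient deformation in $U$ is a one-parameter family of diffeomorphisms $\psi_t$, with $\psi_0=Id$, that fix the complement of $U$. It is \emph{admissible} if it preserves the volume of liquid in each drop. We say that \emph{drops do not accumulate} if every point of $\Om$ lies in some such $U$ and has a neighbourhood that meets only finitely many drops.

\subsection{Non-ambient deformations}

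These are defined only when $\p E\cap U$ has one of the following structures.
\begin{description}
\item[(a)] Two smooth embedded surfaces that meet tangentially along a smooth curve $T$.
\item[(a')] Two smooth embedded discs that meet tangentially at a single point $T$.
\item[(b)] An even number $2N$ of surfaces with a common boundary curve $T$ of class $C^{1,\alpha}$. They are smooth away from $T$ and $C^{1,\alpha}$ up to $T$, and at least two of them meet transversely.
\end{description}
After shrinking $U$ around a point $0\in T$, one parametrises $\p E\cap U$ by a proper $C^1$ map $\psi^0:S\to U$ that is an embedding away from $S_0=(\psi^0)^{-1}(T)$. In case \textbf{(a)}, $S$ consists of two discs, each folded onto the two half-sheets on one side of $T$. In case \textbf{(a')}, $S$ is a cylinder and $S_0$ is its central circle. In case \textbf{(b)}, $S$ consists of $N$ discs, each folded onto two adjacent sheets.

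A \emph{coalescence or break-up deformation} is a family $\psi^t:S\to U$, $t\in[0,t_0)$, that is $C^1$ in all variables and $C^2$ in $t$, with initial velocity of class $C^1_c$. Each $\psi^t$ must be an embedding on $S\setminus S_0$, and must agree with $\psi^0$ outside the preimage of a fixed ball $B\subset\subset U$ containing $0$. Its image bounds a set $E_t$ that depends continuously on $t$ in $L^1$, with $E_0=E$. The deformation is volume-preserving if $|E_t\cap U|$ is constant.

\subsection{Statement of the main result}

\begin{Dfi}[\cite{B}]\label{def:stable}
The set $E$ is stationary and stable in $\Om$ if the following hold.

\noindent (i) Along every admissible ambient deformation, $\En_U(\psi_t(E))$ has zero first derivative and non-negative second derivative at $t=0$.

\noindent (ii) Along every volume-preserving coalescence or break-up deformation, $\En_U(E_t)$ has non-negative first derivative at $t=0^+$. If this derivative is zero, the second derivative is non-negative.
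\end{Dfi}

\begin{thm}\label{thm:main}
Let $\Om\subset\R^3$ be open and $g:\Om\to\R$ analytic. Let $E$ be a Caccioppoli set that is stationary and stable in $\Om$, and whose drops do not accumulate. Then $\overline{\p^*E}\cap\Om=\p^*E\cap\Om$ is an embedded analytic surface. Its mean curvature vector is $(g-\lambda)\nu$, where $\lambda$ is constant on each connected component of $\overline E\cap\Om$.
\end{thm}

\begin{oss}
Non-accumulation is tacit in \cite{B}, where the argument is run on one component at a time. It follows from the conclusion, so making it explicit loses no case in which the conclusion is true. It cannot be omitted; see Appendix \ref{app:assumptions}.
\end{oss}

\noindent\textit{Summary of the proof.} Let $\Sigma$ be the set of points of $M$ near which $M$ is not a smooth embedded surface. In Sections \ref{sec:mult}--\ref{sec:find} we show, using only (i), that if $\Sigma\neq\emptyset$ then \textbf{(a)}, \textbf{(a')} or \textbf{(b)} occurs. In Sections \ref{sec:first} and \ref{sec:second} we show that each of them contradicts (ii).

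\section{Lagrange multiplier and curvature bound}\label{sec:mult}

Drops are relatively closed, so each point of $M$ has a neighbourhood $W\subset U$ that meets only one drop. A deformation supported in $W$ is then admissible as soon as it preserves $|E\cap W|$. We argue as in \cite{BdC}. Fix $Y\in C^\infty_c(W;\R^3)$ with $\int Y\cdot\nu\,d\mu=1$. If $X\in C^1_c(W;\R^3)$ and $\int X\cdot\nu\,d\mu=0$, the implicit function theorem gives a smooth $\sigma(t)=O(t^2)$ such that $Id+tX+\sigma(t)Y$ preserves the volume. The first variation of the energy thus vanishes on the kernel of $X\mapsto\int X\cdot\nu\,d\mu$. Hence there is $\lambda\in\R$ such that, with $h=\lambda-g$,
\begin{equation}\label{eq:first}
\int\dv_MX\,d\mu=\int h\,X\cdot\nu\,d\mu\qquad\text{for all }X\in C^1_c(W;\R^3).
\end{equation}
Here $\dv_MX=\dv X-DX(\nu,\nu)$. In other words $E$ is a critical point of
$$J(E)=\Per_W(E)-\int_{E\cap W}h .$$

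From now on we work in $W$, where $h$ and its derivatives are bounded and Appendix \ref{app:facts} applies. The density $\Theta$ of $\mu$ is upper semicontinuous and at least $1$ on $M$, and locally $\mu(B_s(z))\le Cs^2$. Since $\Theta=1$ on $\p^*E$, Allard's theorem shows that $M\setminus\Sigma=\p^*E$ in $W$. This is an analytic surface on which $\dv_M\nu=h$. From $\mu(\Sigma)=0$ and $\Theta\ge1$ we get $\Hc^2(\Sigma)=0$.

Let $A$ be the second fundamental form, and let $\ph\in C^\infty_c(M\cap W\setminus\Sigma)$ have zero mean. Take $X$ and $Y$ above with supports disjoint from $\Sigma$, and $X=\ph\nu$ on $M$. Along the resulting deformation the energy and $J$ differ by a constant, so (i) and the second variation formula give
\begin{equation}\label{eq:stab}
\int|\nabla\ph|^2-(|A|^2+\p_\nu h)\ph^2\,d\mu\ge0 .
\end{equation}
We deduce a version of Schoen's curvature estimate \cite{Sch}, which is easy here thanks to the area bound.

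\begin{lem}\label{lem:curv}
Let $d=\dist(\cdot,\Sigma)$. Every $p\in\Sigma$ has a neighbourhood in which $|A|\le C/d$.
\end{lem}

\begin{proof}
In some ball about $p$, \eqref{eq:stab} holds without the condition of zero mean. Otherwise take $\ph_1$ violating it. Its support misses a smaller ball about $p$, in which we find $\ph_2$ violating it. A non-trivial combination of $\ph_1$ and $\ph_2$ has zero mean and contradicts \eqref{eq:stab}.

Suppose that $x_k\to p$ and $d(x_k)|A|(x_k)\to\infty$. Let $z_k$ maximise $(\frac12d(x_k)-|z-x_k|)|A|(z)$ on $M\cap B_{d(x_k)/2}(x_k)$, and dilate about $z_k$ by the factor $|A|(z_k)$. We obtain surfaces, smooth in balls whose radii tend to infinity, with $|A|(0)=1$, $|A|\le2$ and quadratic area growth. The rescaled functions $h$ tend smoothly to zero. Schauder estimates bound $\nabla A$, so $\int_{B_1}|A|^2\ge c>0$. On the other hand, \eqref{eq:stab} with the logarithmic cut-off between $B_1$ and $B_L$ gives $\int_{B_1}|A|^2\le C/\log L+o(1)$. For large $L$ this is a contradiction.
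\end{proof}

\section{Blow-ups at a point of continuity of the density}\label{sec:blow}

Assume that $\Sigma\cap W\ne\emptyset$. An upper semicontinuous function on a locally compact metric space has a point of continuity, by Baire's theorem. \emph{We fix $p\in\Sigma\cap W$ at which $\Theta|_\Sigma$ is continuous.}

Let $M_{y,s}=(M-y)/s$, with area measure $\mu_{y,s}$. It satisfies \eqref{eq:first} with $h_{y,s}(z)=s\,h(y+sz)$. A \emph{blow-up sequence at $p$} is a sequence $M_k=M_{y_k,s_k}$ with $y_k\in\Sigma$, $y_k\to p$ and $s_k\to0$. We write $\mu_k$, $h_k$, $\Sigma_k$ for the corresponding rescaled objects, and we pass to subsequences without comment.

The $M_k$ converge to a stationary integral varifold $V$, and locally in Hausdorff distance to $\spt V$. The $\Sigma_k$ converge to a closed set $Z\subset\spt V$ containing $0$. Away from $Z$, Lemma \ref{lem:curv} shows that $M_k$ is locally a bounded number of disjoint graphs, which converge smoothly. By the maximum principle their limits are disjoint or equal. So $\spt V\setminus Z$ is a smooth embedded minimal surface.

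\begin{lem}\label{lem:cones}
One of the following holds.

\noindent (P) $V$ is a plane through $0$ with multiplicity $q=\Theta(p)$.

\noindent (H) $Z$ is a line, and $V$ is a sum of $2\Theta(p)$ half-planes bounded by $Z$, possibly repeated, that do not all lie in one plane.
\end{lem}

\begin{proof}
Let $x_k\in\Sigma$, $x_k\to p$ and $\sigma_k\to0$. With $\Lambda=\sup|h|$ and $\rho$ fixed, monotonicity gives
$$\Theta(x_k)\le \exp(\Lambda\sigma_k)\frac{\mu(B_{\sigma_k}(x_k))}{\pi\sigma_k^2}\le \exp(\Lambda\rho)\frac{\mu(B_\rho(x_k))}{\pi\rho^2}$$
for large $k$. Letting $k\to\infty$ and then $\rho\to0$, we see that the middle term tends to $\Theta(p)$. Thus the area ratio of $V$ equals $\Theta(p)$ in every ball centred on $Z$. So $V$ is a cone about each point of $Z$, and is therefore invariant under translations in the linear span of $Z$.

If this span has dimension at least two, we have (P). If $Z=\{0\}$, the link of $V$ is a disjoint union of great circles, hence a single one, and we have (P) again. If the span is a line, $V$ is a sum of half-planes bounded by it. If they lie in one plane, stationarity gives (P). If not, $\spt V$ is singular along the whole line, which must then equal $Z$.
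\end{proof}

Recall that $\beta(y,s)^2=\int_{B_1}(z\cdot\nu)^2d\mu_{y,s}$. This is bounded for $y$ near $p$ and $s$ small. It controls the rate at which $\mu_{y,s}$ changes with $s$. Indeed, for $f\in C^1_c(B_1)$ we have $\dv_M(fz)=2f+z\cdot\nabla f-(z\cdot\nu)(\nu\cdot\nabla f)$, and so \eqref{eq:first} gives
\begin{equation}\label{eq:scale}
s\frac{d}{ds}\int f\,d\mu_{y,s}=-\int(z\cdot\nu)\,(\nu\cdot\nabla f+h_{y,s}f)\,d\mu_{y,s}.
\end{equation}

\begin{lem}\label{lem:slow}
Let $y\in\Sigma$ be close to $p$ and let $s_0$ be small. Suppose that $\beta(y,s)+s\sup|h|\le\eps\le1$ for all $s\le s_0$. Then for every unit vector $v$ and all $s,\sigma\le s_0$,
\begin{align}
\sup_{M_{y,s}\cap B_{1/4}}|v\cdot z|&\le C\Big(\int_{B_1}(v\cdot z)^2d\mu_{y,\sigma}\Big)^{1/2}+C\eps\Big(1+\Big|\log\frac s\sigma\Big|\Big),\label{eq:height}\\
\Big(\int_{B_{1/2}}(v\cdot\nu)^2d\mu_{y,s}\Big)^{1/2}&\le C\Big(\int_{B_1}(v\cdot\nu)^2d\mu_{y,\sigma}\Big)^{1/2}+C\eps\Big(1+\Big|\log\frac s\sigma\Big|\Big).\label{eq:tilt}
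\end{align}
The constant $C$ depends only on the bound for the area ratios.
\end{lem}

\begin{proof}
Fix a radial $\chi\in C^\infty_c(B_1;[0,1])$ equal to $1$ on $B_{1/2}$. Integrals are taken with respect to $\mu_{y,s}$. For $f=\chi^2(v\cdot z)^2$, \eqref{eq:scale} gives $|s\frac d{ds}\int f|\le C\eps(\int f)^{1/2}$. So $(\int f)^{1/2}$ is a $C\eps$-Lipschitz function of $\log s$, and \eqref{eq:height} follows from the mean value inequality \eqref{eq:mv}.

For \eqref{eq:tilt}, let $Q=\int\chi^2(v\cdot\nu)^2$ and $X=z-2(v\cdot z)v$, so that $\dv_MX=2(v\cdot\nu)^2$. This time put
$$f=-\chi\nabla\chi\cdot X=-\frac{\chi\chi'}{|z|}\big(|z|^2-2(v\cdot z)^2\big).$$
Testing \eqref{eq:first} with $\chi^2X$ gives $Q-\int f=\int\chi\,(\nu\cdot X)(\nu\cdot\nabla\chi+\frac12h_{y,s}\chi)$. Moreover
$$|\nu\cdot\nabla\chi|\le C|z\cdot\nu|,\qquad \chi|\nu\cdot X|+|\nu\cdot\nabla f|\le C|z\cdot\nu|+C\chi|v\cdot\nu| .$$
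Together with \eqref{eq:scale}, this yields
$$\Big|Q-\int f\Big|+\Big|s\frac d{ds}\int f\Big|\le C\eps(\eps+Q^{1/2}).$$
For a large constant $C_0$, the function $\int f+C_0\eps^2$ is therefore comparable to $Q+\eps^2$, and its square root is $C\eps$-Lipschitz in $\log s$.
\end{proof}

\section{Decay of $\beta$}\label{sec:decay}

\begin{Prop}\label{prop:decay}
There are $\alpha\in(0,1)$ and $C$ such that $\beta(y,s)\le Cs^\alpha$ for all $y\in\Sigma$ close to $p$ and all small $s$.
\end{Prop}

It suffices to find a large $K$ such that, for $y\in\Sigma\cap B_{1/K}(p)$ and $s\le K^{-2}$,
\begin{equation}\label{eq:step}
\beta(y,s)\le\tfrac12\sup\big\{\beta(\tilde y,\tilde s):\ \tilde y\in\Sigma\cap B_{Ks}(y),\ \tilde s\le Ks\big\}+Ks .
\end{equation}
Indeed, apply this $n$ times, where $K^n\le s^{-1/2}<K^{n+1}$. The radii stay below $\sqrt s$ and the centres move by at most $2\sqrt s$. We get $\beta(y,s)\le C2^{-n}+2\sqrt s\le Cs^\alpha$.

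Suppose then that for each large integer $K=k$ the inequality \eqref{eq:step} fails at some centre and radius. These define a blow-up sequence $M_k$ at $p$. Let $\eps=\eps_k>0$ be the left-hand side of \eqref{eq:step}. Then $h_k$ and each of its derivatives are $o(\eps)$, and
\begin{equation}\label{eq:max}
\int_{B_1}(z\cdot\nu)^2d\mu_k=\eps^2,\qquad\int_{B_s(y)}((z-y)\cdot\nu)^2d\mu_k\le4\eps^2s^4\quad(y\in\Sigma_k\cap B_k,\ s\le k).
\end{equation}
Since $V$ is a cone, $\eps\to0$. Below, $L\ge2$ is arbitrary and $k$ is large depending on $L$. Lemma \ref{lem:slow} applies to $M_k$, with $3\eps$ in place of $\eps$, at all centres in $\Sigma_k\cap B_L$ and all radii up to $L$.

In Section \ref{sec:coarse} we show that in case (P) the $M_k$, once stretched vertically, still converge to half-planes that meet along a line. In Section \ref{sec:fine} we reach a contradiction in both cases at once.

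\subsection{Opening up a planar limit}\label{sec:coarse}

Assume (P), and define $\theta=\theta_k\to0$ by
$$\theta^2=\eps^2+\min_{|v|=1}\int_{B_2}(v\cdot z)^2d\mu_k .$$
Rotate $M_k$ so that the minimum is attained at $e_3$. The limit plane is then $\R^2=\{z_3=0\}$. A prime denotes projection to $\R^2$. Over bounded subsets of $\R^2$ we consider only the part of $M_k$ in $\{|z_3|<1\}$, on which $z_3\to0$. Test fields therefore need no vertical cut-off.

\begin{lem}\label{lem:coarse}
We have $\eps=o(\theta)$. After a rotation of $\R^2$, $Z$ is the line $\{x_1=0\}$, and the heights of the $q$ sheets of $M_k$ over $\{x_1>0\}$, divided by $\theta$, converge locally smoothly to functions $c_jx_1$. The constants $c_1,\dots,c_q$ are not all equal.
\end{lem}

\begin{proof}
\textit{Step 1: the limit.} Let $\omega(s)=s(1+|\log s|)$. Applying \eqref{eq:height} with $\sigma=1$, first at $0$ and then at $y\in\Sigma_k\cap B_L$, we obtain for $z\in M_k\cap B_L$
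\begin{equation}\label{eq:loglip}
|z_3|\le C\theta\,\omega(|z|),\qquad|z_3-y_3|\le C_L\theta\,\omega(|z-y|),
\end{equation}
with $C$ independent of $L$. Over compact subsets of $\R^2\setminus Z$, $M_k$ consists of $q$ ordered graphs. By elliptic estimates their heights, divided by $\theta$, converge smoothly to harmonic functions $u_1\le\dots\le u_q$. By \eqref{eq:loglip} the sets $\{(y',y_3/\theta):y\in\Sigma_k\}$ converge to the graph of a function on $Z$, and we let every $u_j$ equal this function on $Z$. Again by \eqref{eq:loglip}, $u=(u_1,\dots,u_q)$ is continuous on $\R^2$, $|u(x)|\le C\omega(|x|)$, and the sets $\{(z',z_3/\theta):z\in M_k\}$ converge to the union of the graphs of the $u_j$. It follows that
\begin{equation}\label{eq:weak}
\int F(z',z_3/\theta)\,d\mu_k\to\sum_j\int F(x,u_j(x))\,dx\qquad\text{for }F\in C_c(\R^3).
\end{equation}
Away from $Z$ this is smooth convergence. Near $Z$ it holds because all the heights are close to their common value and $\mu_k\to q\,dx$.

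Let $\ph\in C^\infty_c(\R^2)$. The field $X=\ph(z')e_3-z_3\nabla\ph(z')$ has $\dv_MX=-z_3(\Delta\ph-D^2\ph(\nu',\nu'))$, and $\int_{B_L}|\nu'|^2d\mu_k\to0$ by varifold convergence. Dividing \eqref{eq:first} by $\theta$, we find that $\sum_ju_j$ is harmonic on $\R^2$. By the bound on $u$ it is linear. The minimality of $e_3$ gives $\int_{B_2}z_3z'\,d\mu_k=0$, hence $\int_{D_2}x\sum_ju_j\,dx=0$. Thus $\sum_ju_j\equiv0$, and in particular $u=0$ on $Z$.

\medskip
\textit{Step 2: no energy is lost near $Z$.} Testing \eqref{eq:first} with $\ph(z')^2\gamma(z_3)e_3$ gives
$$\int\ph^2\,\frac{d\gamma}{dz_3}\,|\nu'|^2d\mu_k\le C_\ph\,\big(\|\ph\nu'\|_{L^2(\mu_k)}+\theta\big)\sup_{M_k\cap\{\ph\neq0\}}|\gamma(z_3)| .$$
The choice $\gamma(z_3)=z_3$ shows that $\int_{B_L}|\nu'|^2d\mu_k\le C_L\theta^2$. Next let $\delta>0$, and take $\gamma$ non-decreasing, with slope $1$ on $[-\delta\theta,\delta\theta]$ and $|\gamma|\le2\delta\theta$. Then
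\begin{equation}\label{eq:trunc}
\int_{B_L\cap\{|z_3|\le\delta\theta\}}|\nu'|^2d\mu_k\le C_L\delta\theta^2 .
\end{equation}
By Step 1, the domain of this integral contains the part of $M_k\cap B_L$ over a fixed neighbourhood of $Z$. Elsewhere the convergence is smooth. Letting $\delta\to0$ we conclude that $\nabla u$ is square integrable on bounded subsets of $\R^2\setminus Z$, and that
\begin{equation}\label{eq:energy}
\theta^{-2}\,\nu'\otimes\nu'\,\mu_k\rightharpoonup\sum_j\nabla u_j\otimes\nabla u_j\,dx,\qquad\int_{B_L}|\nu'|^4d\mu_k=o(\theta^2),
\end{equation}
where we set $\nabla u=0$ on $Z$. The functions $(\pm u_j-\delta)^+$ are supported away from $Z$. Letting $\delta\to0$ shows that $u\in W^{1,2}_{loc}(\R^2)$ with this gradient. Testing $\Delta u_j=0$ with $\ph\,(\pm u_j-\delta)^+$ shows likewise that
\begin{equation}\label{eq:outer}
\Delta|u|^2=2|\nabla u|^2\quad\text{weakly on }\R^2 .
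\end{equation}

\medskip
\textit{Step 3: counting sheets.} Let $N_k(x)$ be the number of points of $M_k$ over $x\in\R^2$. We claim that
\begin{equation}\label{eq:count}
\int_{D_L}|N_k-q|\,dx=o(\theta^2).
\end{equation}
We use a covering argument of the kind familiar from Lipschitz approximation. Call a ball $B_s(y)$, with $y\in\Sigma_k\cap B_{3L}$ and $s\le8L$, \emph{good} if $\int_{B_s(y)}|\nu'|^4d\mu_k\le\delta_0s^2$, and \emph{bad} otherwise. If $\delta_0$ is small and $k$ is large, every good ball has the following properties.
\begin{enumerate}
\item $|z_3-y_3|\le s/8$ on $M_k\cap B_{s/2}(y)$.
\item If $|x-y'|=\dist(x,\Sigma_k')=s/8$, exactly $q$ points of $M_k\cap B_{s/2}(y)$ lie over $x$.
\end{enumerate}
Indeed, counterexamples with $\delta_0\to0$ and $k\to\infty$ would form, up to rotations, another blow-up sequence at $p$. Its limit has horizontal tangent planes in $B_1$, so by Lemma \ref{lem:cones} it is $\R^2$ with multiplicity $q$. Hausdorff convergence then gives the first property, and smooth convergence away from the singular points gives the second.

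Let $x\in D_L\setminus\Sigma_k'$ with $N_k(x)\ne q$, and let $y\in\Sigma_k$ minimise $\rho=|x-y'|$. If all points of $M_k$ over $x$ lie in $B_{4\rho}(y)$, then $B_{8\rho}(y)$ is bad by the second property. Otherwise let $z$ be the farthest of them from $y$, and put $s=4|z-y|$. Then $s<8|z_3-y_3|\le C_L\theta$, so $B_s(y)$ is bad by the first property. In both cases there is a bad ball that contains all points of $M_k$ over $x$, and whose projection contains $x$.

By Vitali's lemma there are disjoint bad balls $B_{s_i}(y_i)$ such that the $B_{5s_i}(y_i)$ cover all bad balls. Since $\Sigma_k'$ is a null set, the area formula gives
$$\int_{D_L}|N_k-q|\le\sum_i\Big(\mu_k(B_{5s_i}(y_i))+25\pi qs_i^2\Big)\le C\sum_is_i^2\le\frac C{\delta_0}\int_{B_{11L}}|\nu'|^4d\mu_k .$$
Now \eqref{eq:count} follows from \eqref{eq:energy}.

\medskip
\textit{Step 4: $u$ is homogeneous.} Test \eqref{eq:first} with $Y(z')$, where $Y\in C^\infty_c(\R^2;\R^2)$. This gives $\int\dv Y-DY(\nu',\nu')\,d\mu_k=o(\theta^2)$. By \eqref{eq:count},
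$$\int|\nu_3|\dv Y\,d\mu_k=\int(N_k-q)\dv Y\,dx=o(\theta^2).$$
We subtract, and use $1-|\nu_3|=\frac12|\nu'|^2+O(|\nu'|^4)$ and \eqref{eq:energy}. The result is
\begin{equation}\label{eq:inner}
\sum_j\int\tfrac12|\nabla u_j|^2\dv Y-DY(\nabla u_j,\nabla u_j)\,dx=0 .
\end{equation}

We now run Almgren's frequency argument. Use the coordinates $\tau=\log|x|$ and $\vt=\arg x$, and put $H(\tau)=\int|u|^2d\vt$. By \eqref{eq:outer}, $H_{\tau\tau}=2\int|u_\tau|^2+|u_\vt|^2\,d\vt$. By \eqref{eq:inner} with radial $Y$, the two terms have equal integrals for almost every $\tau$. Hence
$$H_\tau=2\int u\cdot u_\tau\,d\vt,\qquad H_{\tau\tau}=4\int|u_\tau|^2d\vt ,$$
and $\log H$ is convex where $H>0$, by the Cauchy--Schwarz inequality. Suppose that $u\not\equiv0$. A convex function cannot tend to $-\infty$ at a finite point, so $H>0$ on $\R$. The convex function $\log H-2\tau$ is at most $C+2\log(1+|\tau|)$ on $\R$, and is therefore constant. It follows that $\int|u_\tau-u|^2d\vt=\frac14H_{\tau\tau}-H_\tau+H=0$. So $u$ is homogeneous of degree one, which is also true if $u\equiv0$.

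\medskip
\textit{Step 5: conclusion.} Since $z\cdot\nu=z'\cdot\nu'+z_3\nu_3$, the estimate \eqref{eq:trunc} and smooth convergence away from $Z$ give
$$\frac{\eps^2}{\theta^2}\to\int_{D_1}|u-x\cdot\nabla u|^2dx=0 .$$
By \eqref{eq:weak} and the definition of $\theta$, we then have $\int_{D_2}|u|^2=1$. Each component of $\{u\ne0\}=\{u_q>u_1\}$ is a sector disjoint from $Z$. On it $u$ is harmonic and homogeneous of degree one, hence linear. As $u_q-u_1$ is positive in the sector and zero on its boundary, the sector is a half-plane. So, after a rotation, $u=c\,x_1^++\tilde c\,x_1^-$ with $c,\tilde c\in\R^q$. Taking $Y=\ph e_1$ in \eqref{eq:inner} gives $|c|=|\tilde c|$, so neither vector is zero. The $c_j$ have sum zero, so they are not all equal. Finally $Z\subset\{u=0\}=\{x_1=0\}$, and equality holds because $u_q-u_1$ is not harmonic near any point of this line.
\end{proof}

\subsection{Linearising along the axis}\label{sec:fine}

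In both cases (P) and (H), we now know that $Z$ is a line and that $V$ is a sum of $m=2\Theta(p)$ half-planes bounded by it.

\medskip
\textit{Step 1: no concentration at the axis.} Since $y\cdot\nu=z\cdot\nu-(z-y)\cdot\nu$, \eqref{eq:max} gives
\begin{equation}\label{eq:ynu}
\int_{B_L}(y\cdot\nu)^2d\mu_k\le C_L\eps^2\qquad\text{for }y\in\Sigma_k\cap B_L .
\end{equation}
Choose points of $\Sigma_k$ converging to a unit vector of $Z$, and normalise them to unit vectors $e$ (depending on $k$). Then \eqref{eq:ynu} also holds with $e$ in place of $y$. Let $(r,\vt,t)$ be cylindrical coordinates about the axis $\R e$, with frame $e_r,e_\vt,e$.

Fix a small $\tau>0$. Since $\Sigma_k\to Z$, for large $k$ the set $B_L\cap\{r<\tau\}$ is covered by $C_L/\tau$ balls $B_{3\tau}(y)$ with $y\in\Sigma_k$. We apply \eqref{eq:tilt} at $y$, with $\sigma=1$, in the directions of $e$ and of $y$. By \eqref{eq:ynu}, the integral of $(e\cdot\nu)^2+(y\cdot\nu)^2$ over $B_{3\tau}(y)$ is at most $C_L\eps^2\tau^2\log^2\tau$. By \eqref{eq:max} the same is then true of $(z\cdot\nu)^2$. Summing,
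\begin{equation}\label{eq:noncon}
\int_{B_L\cap\{r<\tau\}}(e\cdot\nu)^2+(z\cdot\nu)^2\,d\mu_k\le C_L\,\eps^2\,\tau\log^2\tau .
\end{equation}

\medskip
\textit{Step 2: the limit.} Let $\Pi=\{x=(r,t):r>0\}$. Over compact subsets of $\Pi$, $M_k$ consists of $m$ sheets $\vt=\vt_j(r,t)$, and the $\vt_j$ converge smoothly to constants. The sign of $\nu$ plays no role in what follows, so on the $j$-th sheet we take
$$\nu=\frac{e_\vt-r\,\p_r\vt_j\,e_r-r\,\p_t\vt_j\,e}{\sqrt{1+r^2|\nabla\vt_j|^2}},\qquad d\mu_k=\sqrt{1+r^2|\nabla\vt_j|^2}\,dr\,dt .$$
The bounds on $e\cdot\nu$ and $z\cdot\nu$ say that $\nabla\vt_j=O(\eps)$ in $L^2_{loc}(\Pi)$. Let $\bar\vt_j$ be the mean of $\vt_j$ on a fixed disc, and let $a_j$, $n_j$ be the values of $e_r$, $e_\vt$ at the angle $\bar\vt_j$. By Poincar\'e's inequality, the height of the sheet over the plane $n_j^\perp$ is $O(\eps)$ in $L^2_{loc}$. Its mean curvature is $o(\eps)$. By elliptic estimates, $r(\vt_j-\bar\vt_j)/\eps$ converges locally smoothly to a harmonic function $w_j$ on $\Pi$. Locally uniformly on the sheet,
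\begin{equation}\label{eq:expand}
z=ra_j+te+\eps w_jn_j+o(\eps),\qquad\nu=n_j-\eps(\p_rw_j\,a_j+\p_tw_j\,e)+o(\eps).
\end{equation}
Put $w=(w_1,\dots,w_m)$. By \eqref{eq:max}, \eqref{eq:noncon} and \eqref{eq:expand},
\begin{equation}\label{eq:one}
\int_{\Pi\cap D_1}|w-x\cdot\nabla w|^2dx=1 .
\end{equation}
We shall contradict this by showing that $w$ is linear. We may assume that the subspaces $\{(v\cdot n_j)_{j=1}^m:v\perp e\}$ of $\R^m$ converge to a subspace $\Gamma$.

\medskip
\textit{Step 3: the boundary values of $w$ lie in $\Gamma$.} Fix $x_0=(0,t_0)$. Choose points $y=v+t_ke\in\Sigma_k$ with $v\perp e$, $v\to0$ and $t_k\to t_0$. On the $j$-th sheet,
$$(z-y)\cdot\nu=\eps\big(w_j-(x-x_0)\cdot\nabla w_j\big)-v\cdot n_j+o(\eps).$$
By \eqref{eq:max} the vectors $(v\cdot n_j/\eps)_j$ are bounded, so they converge to some $b\in\Gamma$. Moreover the harmonic function $f=w-b-(x-x_0)\cdot\nabla w$ satisfies $\int_{\Pi\cap D_s(x_0)}|f|^2\le4s^4$ for all $s$. At the point $(r,t_0)$, interior estimates give $|f|\le Cr$ and $r|\p_r\nabla w|=|\nabla f|\le C$. Since $w$ is harmonic and $t_0$ is arbitrary, $|D^2w|\le C/r$ on $\Pi$. Integrating,
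$$|\nabla w|\le C\big(1+|\log r|+\log(1+|t|)\big).$$
Thus $w$ is continuous and locally $W^{1,2}$ up to $\p\Pi$, and it grows less than quadratically. From $|f|\le Cr$ we get $w(x_0)=b\in\Gamma$. For $t_0=0$ we may take $y=0$, so $w(0)=0$.

\medskip
\textit{Step 4: a Neumann condition in the directions of $\Gamma$.} Let $b\in\Gamma$, and choose vectors $v\perp e$ (depending on $k$) with $v\cdot n_j\to b_j$ for all $j$. We claim that
\begin{equation}\label{eq:v}
\eps|v|\to0,\qquad\int_{B_L}(v\cdot\nu)^2d\mu_k\le C_L .
\end{equation}
In case (H) the limits of the $n_j$ span $Z^\perp$, so $v$ is bounded and the claim is clear. In case (P) we use the coordinates of Lemma \ref{lem:coarse}. The sheets over $\{x_1>0\}$ have $\pm n_j=e_3-\theta c_je_1+o(\theta)$. The $c_j$ are not all equal, so $|v_3|+\theta|v_1|\le C+o(\theta|v|)$. Also $v_2=o(|v|)$, because $e\to\pm e_2$. Hence $|v_3|+\theta|v|\le C$. Now \eqref{eq:v} follows from $\eps=o(\theta)$ and $\int_{B_L}|\nu'|^2d\mu_k\le C_L\theta^2$.

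Let $\ph(r,t)\in C^\infty_c(\overline\Pi)$ be independent of $r$ for small $r$. We test \eqref{eq:first} with $X=\ph v$, for which
$$\dv_MX=\p_r\ph\;v\cdot e_r-(v\cdot\nu)(\nu\cdot\nabla\ph).$$
The right-hand side of \eqref{eq:first} is $o(\eps)$ by \eqref{eq:v}. For small $\tau$ we have $\dv_MX=-\p_t\ph\,(v\cdot\nu)(e\cdot\nu)$ on $\{r<\tau\}$. By \eqref{eq:noncon} and \eqref{eq:v}, this region contributes at most $C\eps\tau^{1/2}|\log\tau|$. On the part of the $j$-th sheet where $r\ge\tau$, we use $\eps^2|v|=o(\eps)$ to write
$$v\cdot e_r=v\cdot a_j+\eps b_j\frac{w_j}r+o(\eps),\qquad v\cdot\nu=b_j+o(1),$$
$$\nu\cdot\nabla\ph=-\eps\Big(\nabla w_j\cdot\nabla\ph-\frac{w_j}r\p_r\ph\Big)+o(\eps),\qquad d\mu_k=(1+O(\eps^2))\,dr\,dt .$$
There, consequently,
$$\dv_MX\,d\mu_k=\big(v\cdot a_j\,\p_r\ph+\eps b_j\nabla w_j\cdot\nabla\ph+o(\eps)\big)\,dr\,dt .$$
We sum over $j$, divide by $\eps$, and let $k\to\infty$ and then $\tau\to0$. With $\kappa_k=\eps^{-1}\sum_jv\cdot a_j$, we obtain
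$$\kappa_k\int_\Pi\p_r\ph+\int_\Pi\nabla(b\cdot w)\cdot\nabla\ph\to0 .$$
One choice of $\ph$ with $\int_\Pi\p_r\ph\ne0$ shows that $\kappa_k$ has a finite limit $\kappa$. Therefore $\int_\Pi\nabla(b\cdot w+\kappa r)\cdot\nabla\ph=0$ for all our $\ph$, and by density in $W^{1,2}$ for all $\ph\in C^\infty_c(\overline\Pi)$.

\medskip
\textit{Step 5: reflection.} For $b\in\Gamma$, the even extension of $b\cdot w+\kappa r$ is harmonic on $\R^2$ by Step 4. For $b\perp\Gamma$, the odd extension of $b\cdot w$ is harmonic on $\R^2$ by Step 3. Both grow less than quadratically, so both are affine. Hence $w$ is affine, and it is linear since $w(0)=0$. This contradicts \eqref{eq:one} and proves Proposition \ref{prop:decay}.\qed

\section{Finding (a), (a') or (b)}\label{sec:find}

By \eqref{eq:scale} and Proposition \ref{prop:decay}, for each $f\in C^1_c(B_1)$ the integral $\int f\,d\mu_{y,s}$ converges as $s\to0$, uniformly for $y\in\Sigma$ near $p$. Taking $f$ radial, we see that $\Theta|_\Sigma$ is continuous near $p$. So Lemma \ref{lem:cones} applies at every $y\in\Sigma$ near $p$. By the uniform convergence, \emph{all blow-up sequences at $y$ have the same limit $V_y$}, and $V_y$ depends continuously on $y$.

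The curvature bound also improves: near $p$,
\begin{equation}\label{eq:A}
|A|\le Cd^{\alpha-1}.
\end{equation}
To see this, take a regular point, at distance $d$ from a nearest point $y\in\Sigma$, and let $z_0\in\p B_1$ be its image in $M_{y,d}$. By Lemma \ref{lem:curv}, the sheet through $z_0$ contains a graph of fixed size with bounded curvature. On it the function $f=z\cdot\nu$ has $L^2$ norm $O(d^\alpha)$ and satisfies the standard identity
$$\Delta_Mf+|A|^2f=h_{y,d}+z^\top\cdot\nabla h_{y,d}=O(d),$$
where $z^\top$ is the tangential part of $z$. Hence $|f|+|\nabla f|\le Cd^\alpha$ at $z_0$. There $|\nabla f|=|Az_0^\top|$, $|z_0^\top|^2=1-f^2$ and $\operatorname{tr}A=O(d)$. As $A$ is a symmetric $2\times2$ matrix, $|A|(z_0)\le Cd^\alpha$. Scaling back gives \eqref{eq:A}.

\begin{Prop}\label{prop:b}
If $V_y$ is of type (H) for some $y\in\Sigma$ near $p$, then $M$ has structure \textbf{(b)} near $y$.
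\end{Prop}

\begin{proof}
Take $y=0$, and let the axis of $V_0$ be the $t$-axis in $\R^3=\mathbb C\times\R$. Blowing up at one of two singular points, at the scale of their distance, shows that chords of $\Sigma$ become parallel to the axis as their ends approach $0$. So near $0$ we have $\Sigma=\{(\xi(t),t):t\in I\}$, with $I$ closed and $\xi$ Lipschitz.

The set $I$ contains a neighbourhood of $0$. Otherwise take $t_k\notin I$ tending to $0$, and blow up at the point of $\Sigma$ whose parameter is nearest to $t_k$, at the scale $\dist(t_k,I)$. The set $Z$ would miss a segment of the axis, contrary to (H). The cones at nearby singular points are also of type (H), so the statement about chords holds at each of them. Thus $\xi$ is $C^1$, with zero derivative at $0$.

Write points as $z=(\xi(t)+r\exp(i\vt),t)$. Let $z\in M\setminus\Sigma$ tend to $0$, and blow up at $(\xi(t),t)$ at scale $r$. By smooth convergence, $\vt$ approaches the angle of one of the half-planes of $V_0$, and $T_zM$ approaches the plane containing it. For small $\rho$, the map $(r,t)$ is therefore a proper local diffeomorphism from $M\cap\{0<r<\rho,\ |t|<\rho\}$ to $(0,\rho)\times(-\rho,\rho)$, and hence a trivial finite covering. We obtain disjoint sheets $\Phi_j(r,t)$. As $(r,t)\to0$, $D\Phi_j$ tends to the linear isometry of $\Pi$ onto a half-plane of $V_0$, and every half-plane occurs. The number of sheets is even, because $E$ fills alternate wedges between them.

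After decreasing $\rho$, the projection of $\Phi_j$ to the limiting plane is bi-Lipschitz. So each sheet is a graph over a region on one side of the projection of $\Sigma$. By \eqref{eq:A}, $|\nabla(\nu\circ\Phi_j)|\le Cr^{\alpha-1}$, so the normal is $C^{0,\alpha}$ up to $r=0$, and the graph is $C^{1,\alpha}$ up to its edge $\Sigma$. Two of the sheets are transverse, by (H). The cross product of their normals is tangent to $\Sigma$, so $\Sigma$ is $C^{1,\alpha}$ as well.
\end{proof}

\begin{Prop}\label{prop:a}
If $V_y$ is a plane for all $y\in\Sigma$ near $p$, then $M$ has structure \textbf{(a)} or \textbf{(a')} near some point of $\Sigma$.
\end{Prop}

\begin{proof}
\textit{Step 1: $C^1$ graphs.} Take $p=0$, with $V_0$ horizontal and of multiplicity $q$, and work in a small vertical cylinder. We blow up at singular points close to $0$ in three ways. Using the scale $|z-y|$ at $y$ shows that $|z_3-y_3|\le|z'-y'|$ for $y\in\Sigma$ and $z\in M$. Using the singular point nearest to a regular point $z$, at scale $d(z)$, shows that $T_zM$ is almost horizontal, and that it tends to the plane of $V_y$ as $z\to y\in\Sigma$. Using the singular point whose projection is nearest to $x\notin\Sigma'$, at scale $\delta(x)=\dist(x,\Sigma')$, shows that exactly $q$ points of $M$ lie over $x$.

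Thus $M$ is the union of the graphs of functions $u_1\le\dots\le u_q$, which are all equal on the null set $\Sigma'$ and are distinct and smooth elsewhere. At $y\in\Sigma$ each graph is tangent to $V_y$, so the $u_j$ are $C^1$. By \eqref{eq:A}, $|D^2u_j|\le C\delta^{\alpha-1}$. The region above $u_q$ is connected and $E$ fills alternate layers. Hence there are alternating signs $\sigma_j$ such that
\begin{equation}\label{eq:pmc}
-\dv G_j=\sigma_j\,h(x,u_j),\qquad G_j=\frac{\nabla u_j}{\sqrt{1+|\nabla u_j|^2}},
\end{equation}
away from $\Sigma'$. By \eqref{eq:first} with $X=\ph(z')e_3$, the sum of these equations holds weakly across $\Sigma'$.

\medskip
\textit{Step 2: each equation holds across $\Sigma'$.} Let $w=u_i-u_j$ with $i>j$. We show by Hopf's barrier argument that $w\le C\delta^2$. Fix $x\notin\Sigma'$, write $\delta=\delta(x)$, and put $\tilde w(\zeta)=\delta^{-2}w(x+\delta\zeta)$ on $\overline{D}_1$. Then $\tilde w\ge0$, and $\tilde w$ vanishes together with its gradient at some point of $\p D_1$. Subtracting the equations in non-divergence form gives $|\mathcal L\tilde w|\le C_1$. Here $\mathcal L=a^{kl}\p_k\p_l+b\cdot\nabla$ is uniformly elliptic, $|b|\le C(1-|\zeta|)^{\alpha-1}$, and the constants do not depend on $x$. For a large fixed $K$, the function
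$$\psi(\zeta)=\int_0^{1-|\zeta|}\exp(Ks^\alpha)\,ds$$
satisfies $\mathcal L\psi\ge(cK\alpha-C)(1-|\zeta|)^{\alpha-1}>C_1$ on the annulus $\frac12<|\zeta|<1$. Harnack's inequality gives $\tilde w\ge c\,\tilde w(0)-C$ on $\p D_{1/2}$. If $\tilde w(0)$ exceeded a certain constant, we would have $\tilde w\ge\psi$ on the boundary of the annulus, and hence inside it. This is impossible at the point of $\p D_1$ where $\tilde w$ and $\nabla\tilde w$ vanish.

So $w\le C\delta^2$, and interior estimates give $|G_i-G_j|\le C|\nabla w|\le C\delta$. Multiply a test function by a cut-off that vanishes on $\{\delta\le\tau\}$, equals $1$ on $\{\delta\ge2\tau\}$ and has gradient at most $1/\tau$. In the weak form of the difference of the $i$-th and $j$-th equations, the gradient of the cut-off contributes at most $C|\{0<\delta<2\tau\}|$, which tends to $0$ with $\tau$. All the differences, as well as the sum, therefore hold across $\Sigma'$. So each $u_j$ is a $C^1$ weak solution of \eqref{eq:pmc} on a full disc, and is analytic.

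\medskip
\textit{Step 3: the contact set.} We have $q\ge2$, since $0\in\Sigma$. If $q\ge3$, then $u_1\le u_3$ solve the same equation and agree at $0$. They would coincide by the strong maximum principle, which they do not. So $q=2$, and $\Sigma'$ is the zero set of the analytic function $w=u_2-u_1\ge0$, with $w\not\equiv0$.

Choose $x_0\in\Sigma'$ where the order of vanishing $n$ of $w$ is least. Some derivative of $w$ of order $n-1$ has non-zero gradient at $x_0$, and this derivative vanishes on all of $\Sigma'$. Near $x_0$, then, $\Sigma'$ lies in a regular analytic curve. On this curve $w$ either vanishes identically, which gives \textbf{(a)}, or has an isolated zero at $x_0$, which gives \textbf{(a')}.
\end{proof}

\section{Ruling out (a) and (b) by first variation}\label{sec:first}

Suppose that one of the three structures occurs in $U\subset W$, with $0\in T$. We first dispose of the volume constraint. Fix a ball $B\subset\subset U$ about $0$, and $Y\in C^\infty_c(B\setminus T;\R^3)$ with $\int Y\cdot\nu\,d\mu=1$. Let $E_t$ be a coalescence or break-up deformation that takes place in a smaller ball about $0$, disjoint from $\spt Y$. Assume that $J(E_t)$ and $\mathcal V(t)=|E_t\cap U|-|E\cap U|$ are $C^2$ in $t$.

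By the inverse function theorem there is a $C^2$ function $\sigma(t)=O(|\mathcal V(t)|)$ such that $\tilde E_t=(Id+\sigma(t)Y)(E_t)$ is volume-preserving. It is again a coalescence or break-up deformation. By \eqref{eq:first} the correction changes $J$ by $O(\sigma^2)$. Hence, for small $t$,
\begin{equation}\label{eq:fix}
\En_U(\tilde E_t)-\En_U(E)=J(\tilde E_t)-J(E)=J(E_t)-J(E)+O(\mathcal V(t)^2),
\end{equation}
with a constant independent of the deformation $E_t$. The left-hand side is $C^2$ in $t$.

\medskip
In case \textbf{(a)}, let $F$ be the cusp between the two surfaces on one side of $T$. In case \textbf{(b)}, take $0$ to be a point where two sheets are transverse. Some wedge between adjacent sheets then has an angle in $(0,\pi)$ at $0$, and we call it $F$. In both cases let $S_1,S_2$ be the faces of $F$, which we parametrise by one disc of $S$. Let $\eta_1,\eta_2$ be their inward unit conormals along $T$, and put $v=\eta_1(0)+\eta_2(0)\ne0$.

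Let $X=\chi v$, where $\chi\ge0$ is a cut-off with small support and $\chi(0)=1$. Move $F$ and its faces by $Id+tX$, $t\ge0$, and leave the other sheets fixed. In case \textbf{(b)} the moved faces stay in $\overline F$, because $v$ points strictly into $F$. In case \textbf{(a)} they stay on their own side of the cylinder over $T$ in the direction normal to the surfaces at $0$. So no new intersections arise, and this is a coalescence or break-up deformation, smooth in $t$. Since $\dv_M\nu=h$ on the faces, the divergence theorem gives
$$\frac d{dt}\Big|_{t=0^+}J(E_t)=\int_{S_1\cup S_2}(\dv_MX-hX\cdot\nu)\,d\mu=-\int_T\chi\,v\cdot(\eta_1+\eta_2)\,d\Hc^1<0 .$$
As $\mathcal V(t)=O(t)$, \eqref{eq:fix} contradicts (ii) of Definition \ref{def:stable}.

\section{Ruling out (a') by second variation}\label{sec:second}

Write the two discs as graphs of $u_-\le u_+$ over their common tangent plane at $0$, with polar coordinates $(r,\vt)$. For $u=u_\pm$ we have $|u|+|u_\vt|\le Cr^2$ and $|u_r|\le Cr$. Let $F$ be the region between the graphs. Fix $\chi_0\in C^\infty_c([0,1);[0,1])$ equal to $1$ near $0$, and put $\chi(r)=\chi_0(r/\rho)$ with $\rho$ small. Following \cite{B}, we open a neck of radius $t$ by moving $F$ and the two graphs by
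$$(r,\vt,z_3)\mapsto(R,\vt,z_3),\qquad R=r+t\chi(r).$$
For $0\le t\le c\rho$ and $r\le\rho$ we have $\frac12\le R_r\le2$ and $r\le R\le\rho$. This is a coalescence or break-up deformation: parametrise the cylinder by $(\vt,\zeta)$, with $r=\zeta^2$ and the sign of $\zeta$ selecting the graph.

Since $\int_0^{2\pi}\!\int_0^\rho RR_r\,dr\,d\vt=\pi(\rho^2-t^2)$, the area of each moved graph over $D_\rho$ is
$$\pi(\rho^2-t^2)+\int_0^{2\pi}\!\!\int_0^\rho RR_r\big(\sqrt{1+P}-1\big)\,dr\,d\vt,\qquad P=\frac{u_r^2}{R_r^2}+\frac{u_\vt^2}{R^2}.$$
For $i=0,1,2$ we have $|\p_t^iP|\le Cr^{2-i}$ and $|\p_t^i(RR_r)|\le C\rho^{1-i}$. So the last integral is $C^2$ in $t$, with second derivative $O(\rho^2)$. The integral of a smooth function $f$ over the moved part of $F$ is
$$\int_0^{2\pi}\!\!\int_0^\rho\!\int_{u_-}^{u_+}f(R\cos\vt,R\sin\vt,z_3)\,RR_r\,dz_3\,dr\,d\vt ,$$
and its first two derivatives in $t$ are $O(\rho^2)$. Taking $f=1$ and $f=h$ we get
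$$|\mathcal V(t)|\le C\rho^2t,\qquad\frac{d^2}{dt^2}J(E_t)=-4\pi+O(\rho^2).$$

The first derivative of $J(E_t)$ at $0^+$ is $\int(\dv_MX-hX\cdot\nu)\,d\mu$, where $X=\chi e_r$ is bounded and $|DX|\le C/r$. It vanishes by \eqref{eq:first}, because cutting $X$ off in $\{r<\tau\}$ changes the integral by $O(\tau)$. Now \eqref{eq:fix} gives
$$\En_U(\tilde E_t)-\En_U(E)=\big(-2\pi+O(\rho^2)\big)\,t^2 .$$
For small $\rho$ the first variation is zero and the second is negative, contrary to (ii).

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Sigma\ne\emptyset$, Propositions \ref{prop:b} and \ref{prop:a} produce \textbf{(a)}, \textbf{(a')} or \textbf{(b)}, and we have excluded all three. So $\Sigma=\emptyset$. By Section \ref{sec:mult}, $M=\p^*E\cap\Om$ is an embedded analytic surface with mean curvature vector $-h\nu=(g-\lambda)\nu$, where $\lambda$ is locally constant. Two points of $M$ in the same component of $\overline E\cap\Om$ are now joined by a path in that component, so they lie in one drop for a suitable $U\subset\subset\Om$. Taking for $W$ the union of two small balls about them, we see from \eqref{eq:first} that they have the same $\lambda$.
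\end{proof}

\appendix
\section{Remarks on the assumptions of Theorem \ref{thm:main}}\label{app:assumptions}

\textit{Accumulating drops.} Let $g=0$, and let $E$ be a union of balls with disjoint closures and finite total area that converge to a point of $\Om$ outside all the closures. Admissible deformations preserve the volume of each ball, so (i) holds by the isoperimetric inequality, while (ii) is vacuous. The limit point lies in $\overline{\p^*E}$ and is not regular. So the conclusion can fail if drops accumulate.

Our proof is local, and in general it gives regularity at every point where drops do not accumulate. At any other point regularity is impossible. Non-accumulation was used only to find a neighbourhood $W$ in which (i) holds for all deformations that preserve $|E\cap W|$. One may instead impose the variational assumptions on each component of the liquid separately, as the introduction of \cite{B} suggests. Such a $W$ then exists automatically for that component, and the proof shows that each component has an embedded analytic boundary.

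\medskip
\textit{Where the hypotheses enter.} Ambient stability was used only on the regular part of $M$, and only to prove Lemma \ref{lem:curv}. Analyticity of $g$, as opposed to smoothness, was used only for the analyticity of the interface and in Step 3 of Proposition \ref{prop:a}. The second-order condition in (ii) was used only for \textbf{(a')}. So the weaker hypotheses discussed in the appendix of \cite{B} suffice here too.

\section{Reminders on varifolds and elliptic equations}\label{app:facts}

Besides the basic theory of Caccioppoli sets \cite{Maggi}, we use the following facts from \cite{All}; see also \cite[\S\S17, 19, 24, 42]{S1}. Let $\mu$ be the weight of an integral $2$-varifold in an open subset of $\R^3$, with support $M$ and generalised mean curvature bounded by $\Lambda$.

\medskip
\noindent\textit{Monotonicity.} The quantity $\exp(\Lambda s)\,\mu(B_s(y))/\pi s^2$ is non-decreasing in $s$. Its limit $\Theta(y)$ as $s\to0$ is upper semicontinuous, and is at least $1$ on $M$. If $\Lambda=0$ and the quantity is constant, the varifold is a cone about $y$.

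\medskip
\noindent\textit{Mean value inequality.} If the varifold is defined in $B_1$, $\Lambda\le1$ and $|v|=1$, then
\begin{equation}\label{eq:mv}
\sup_{M\cap B_{1/4}}|v\cdot z|\le C\int_{B_{1/2}}\big(|v\cdot z|+\Lambda\big)\,d\mu .
\end{equation}
This is the mean value inequality for the function $|v\cdot z|+\Lambda|z|^2$, which is weakly subharmonic on $M$.

\medskip
\noindent\textit{Compactness.} A sequence of such varifolds with locally bounded mass and $\Lambda\to0$ has a subsequence that converges to a stationary integral varifold. By monotonicity, the supports converge locally in Hausdorff distance.

\medskip
\noindent\textit{Allard's regularity theorem.} If $\Theta(y)=1$, then $M$ is an embedded $C^{1,\alpha}$ surface near $y$.

\medskip
From elliptic theory we use interior estimates, Harnack's inequality and the maximum principle for linear equations \cite{GT}. We also use that a $C^1$ weak solution of \eqref{eq:pmc} is smooth, and is analytic when $h$ is analytic \cite{Mor}.

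\end{document}
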